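# A short proof of the Giesselmann–Krupa a posteriori error estimate for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giesselmann and Krupa proved an a posteriori error estimate for convex scalar conservation laws, using one entropy and the theory of shifts. The longest part of their proof deals with shocks that collide in different orders in the numerical solution and in its shifted version. We show that this analysis is unnecessary: in the relevant differential inequalities, every mismatch of collisions has a favourable sign. This gives a short, self-contained proof, with one position bound for all shocks and an $L^1$ bound that does not deteriorate as the shocks become small.

## 1. Introduction

Consider
$$u_t+A(u)_x=0,\qquad u(\cdot,0)=u^0, \tag{1}$$
with $A$ strictly convex. Giesselmann and Krupa [GK] approximate $u^0$ by Lipschitz pieces separated by downward jumps. Each piece is extended to the whole line and evolved numerically. Gluing the pieces along numerical Rankine–Hugoniot curves $\hat h_i$ gives the numerical solution $\hat u$. Gluing them along generalized characteristics $h_i$ of $u$ gives a shifted function $\psi$.

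Their Main Theorem [GK, Theorem 2.2] gives computable bounds for $\|u-\psi\|_{L^2}$, $|h_i-\hat h_i|$ and $\|\psi-\hat u\|_{L^1}$. It assumes one entropy inequality and strong traces, and deliberately avoids the Kruzhkov theory behind earlier estimators such as [KO].

**Previous work.** The proof in [GK, §6] sorts shocks into three classes and gives three procedures for certifying collisions. It also needs a refined shifted function for each small shock, several auxiliary front tracking solutions, and a separate case analysis for shocks at the edge of a decreasing region. I know of no other proof.

The closest results are those of Contreras Hip and Lamy [CL, Theorem 1.4] for scalar laws and of Chen, Faile and Krupa [CFK] for systems. Both turn entropy dissipation into an $L^1$ bound on the effect of shifting, as [GK] does and as we do. Their theorems compare $u$ with an exact solution. They contain neither numerical residuals nor position bounds for interacting fronts.

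**What is new.** We prove the theorem with three simplifications.

1. Collisions are never detected. The difference $h_i-\hat h_i$ is nonincreasing in $i$ among merged curves $h_i$, and nondecreasing among merged curves $\hat h_i$. This gives a maximum principle for the position error and a telescoping $L^1$ estimate.
2. The dissipation inequality follows from translating an interval. It needs no positive lower bound on $A''$.
3. The extensions of the initial pieces are vertical translates of one function.

As a by-product, the $L^1$ bound has the same order as the $L^2$ bound, apart from the error of the ODE solver.

The relative entropy method is due to Dafermos [Da] and DiPerna [Di]. Its use with shifts follows [Le, LV, KV], and identity (8) is from Serre and Vasseur [SV]. Section 4 adapts ideas behind the $L^1$ contraction for piecewise smooth solutions [Q] and the stability of monotone solutions and sticky particles [BBL, JR]. No result of these papers or of [GK] is used without proof. Like the proof in [GK], ours uses the ordering of scalar states.

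## 2. Setting and statement

### The solution

Let $A,\eta\in C^2(\mathbb R)$, with $A$ strictly convex and $\eta''>0$, and let $q'=\eta'A'$. Let $u$ be a bounded weak solution of (1) up to time $T$. We take its weak-$*$ continuous representative in time. As in [GK], we assume:

* $\eta(u)_t+q(u)_x\le0$ weakly, with initial value $\eta(u^0)$;
* (*strong traces*) along each Lipschitz curve $\xi$, for a.e. $t$, the function $u(\cdot,t)$ has essential left and right limits $u_-(t),u_+(t)$ at $\xi(t)$.

The Rankine–Hugoniot speed
$$\sigma(v,w)=\int_0^1A'(\theta v+(1-\theta)w)\,d\theta$$
is nondecreasing in each argument, and $A(v)-A(w)=(v-w)\sigma(v,w)$. A *generalized characteristic* is a Lipschitz curve with $\dot\xi=\sigma(u_-,u_+)$ a.e.

### The data and their extensions

As in [GK], let $\epsilon>0$ be such that smooth solutions with initial slope at least $-\epsilon$ keep slope at least $-1$ on $[0,T]$. Along a characteristic, the slope $-\epsilon$ becomes $-\epsilon/(1-\epsilon tA'')$. Thus $1-\epsilon TA''\ge\epsilon$.

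The bounded function $u^0$ has finitely many breakpoints. On each piece between them, its derivative is uniformly continuous and is either everywhere $>-\epsilon$ or everywhere $\le-\epsilon$. There are no upward jumps, and adjacent pieces of the first kind are separated by a strict downward jump.

Let $\mathcal D$ be the set of pieces of the second kind, called *rapidly decreasing*. They are bounded intervals. A bounded function with uniformly continuous derivative is Lipschitz, so the pieces of $u^0$ have a common Lipschitz constant $\Lambda_0$.

Fix a small $\delta>0$. Cut each $d\in\mathcal D$ into at least two equal cells of length in $[\delta,2\delta]$, and replace $u^0$ on each cell by its midpoint value. The result $\tilde u^0$ satisfies $|\tilde u^0-u^0|\le\Lambda_0\delta$.

Let $x_1<\dots<x_N$ list the breakpoints and cell endpoints, and let $\mathcal I$ index the original breakpoints. For small $\delta$, every drop $b_i=\tilde u^0(x_i-)-\tilde u^0(x_i+)$ is at least $\epsilon\delta/2$. Put
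$$v_j^0=\tilde u^0+\sum_{i=1}^Nb_i\mathbf 1_{\{x>x_i\}}-\sum_{i<j}b_i,\qquad 1\le j\le N+1.$$
Each $v_j^0$ is bounded and Lipschitz, has slope at least $-\epsilon$, and extends the $j$-th piece of $\tilde u^0$. The map $y\mapsto y+tA'(v_j^0(y))$ has slope at least $\epsilon$ for $t\le T$. The method of characteristics therefore gives Lipschitz solutions $v_j$ of the conservation law on $\mathbb R\times[0,T]$, with
$$v_j(\cdot,0)-v_{j+1}(\cdot,0)=b_j\ge\epsilon\delta/2. \tag{2}$$

### Fronts

Let $\hat v_1>\dots>\hat v_{N+1}$ be bounded Lipschitz functions on $\mathbb R\times[0,T]$. They represent numerical approximations of the $v_j$, but are otherwise arbitrary. In particular, they may be the functions constructed in [GK]. Put
$$R_j=\partial_t\hat v_j+\partial_xA(\hat v_j),\qquad g_i=\hat v_i-\hat v_{i+1}>0.$$
We often omit the time argument.

A *front family* consists of Lipschitz curves $h_1\le\dots\le h_N$ with $h_i(0)=x_i$, such that curves that meet stay together. Its *glued function* is
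$$\hat v_1-\sum_i g_i\mathbf 1_{\{x>h_i\}},$$
which equals $\hat v_j$ between $h_{j-1}$ and $h_j$. The *cluster* of $i$ at time $t$ is $\{j:h_j(t)=h_i(t)\}=\{l,\dots,r\}$. The *speed defect* is
$$e_i=\dot h_i-\sigma(\hat v_l,\hat v_{r+1})(h_i). \tag{3}$$
For a.e. $t$, both $\dot h_i$ and $e_i$ are constant on each cluster.

Fix any front family $\hat h$, with glued function $\hat u$ and defects $\hat e_i$. One with $\hat e_i=0$ exists: solve the Rankine–Hugoniot ODEs, whose right sides are Lipschitz, and restart at each of the at most $N-1$ mergers. In general, the error of the ODE solver is measured by
$$\omega(t)=\int_0^t\max_i|\hat e_i|\,d\tau.$$

### Constants and estimators

Suppose $|u|,|\hat v_j|\le B$ and $|\partial_x\hat v_j|\le\Lambda$. Choose positive constants such that, on $[-B,B]$,
$$|A'|\le s,\qquad A''\le a,\qquad \mu\le\eta''\le\nu.$$
Choose $X$ with $|x_i|+sT\le X$ and $|\hat h_i|\le X$ for all $i$. Fix $S>X+sT$ and set
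$$I_t=(-S+st,S-st),\qquad V=2B+2X\Lambda,\qquad K=\sqrt{aV}+\sqrt{8X}.$$
Let $\gamma>0$ be the minimum of all the $g_i$ on $[-X,X]\times[0,T]$.

Let $h$ be a front family of generalized characteristics of $u$, with glued function $\psi$. Call measurable functions $\Delta_i(t)$ *radii* if $|h_i-\hat h_i|\le\Delta_i$. Since $|h_i|\le X$, the constants $\Delta_i=2X$ are radii. Given radii, define
$$\tilde J(x,t)=\{j:\hat h_{j-1}-\Delta_{j-1}<x<\hat h_j+\Delta_j\},$$
omitting the first inequality for $j=1$ and the second for $j=N+1$. Put
$$\rho=\max_{j\in\tilde J}|R_j|,\qquad \mathcal R(t)=\int_0^t\!\int_{I_\tau}\rho^2\,dx\,d\tau.$$
Let $\lambda\in[0,\nu\Lambda]$ satisfy $\partial_x\eta'(\psi)\ge-\lambda$ a.e. in the cone $\{x\in I_t\}$, away from the fronts. The value $\nu\Lambda$ always works. Set
$$C=\frac{\nu+a\lambda}{\mu},\qquad E(t)=Ce^{Ct}\Big(\|u^0-\hat u(\cdot,0)\|_{L^2(I_0)}^2+\mathcal R(t)\Big).$$
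Finally, let
$$\mathcal B(t)=\bigcup_{j\in\mathcal I}[\hat h_j-\Delta_j,\hat h_j+\Delta_j].$$
For $x\in\mathcal B(t)$, let $m(x,t)$ and $M(x,t)-1$ be the least and greatest index $i$ with $|x-\hat h_i|\le\Delta_i$.

**Theorem 1.** *A front family $h$ of generalized characteristics exists. For any radii and every $t\in[0,T]$, the following hold.*

**(a)** $\displaystyle \|u-\psi\|_{L^2(I_t)}^2+\frac1a\int_0^t\sum_ig_i(h_i)e_i^2\,d\tau\le E(t).$

**(b)** $\displaystyle \max_i|h_i-\hat h_i|\le Z(t):=e^{a\Lambda t}\Big(\sqrt{atE(t)/\gamma}+\omega(t)\Big).$

**(c)** $\displaystyle \|\psi-\hat u\|_{L^1(\mathbb R)}=\sum_i\Big|\int_{\hat h_i}^{h_i}g_i\,dx\Big|\le L(t):=2K\sqrt{tE(t)}+2V\omega(t).$

*Let $\gamma_i(t)$ be the minimum of $g_j(x,t)$ over $|x|\le X$ and $j$ in the $\hat h$-cluster of $i$. By (b) and (c),*
$$\Delta_i^*=\min\{Z,\ L/\gamma_i\} \tag{4}$$
*are radii. They are constant on $\hat h$-clusters.*

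**(d)** *Use radii that are constant on $\hat h$-clusters, such as (4). Suppose, as in the scheme of [GK], that $\hat e_i=0$ until $\hat h_i$ belongs to a cluster containing an index of $\mathcal I$. Then*
$$\|\psi-\hat u\|_{L^1(\mathbb R)}\le\int_{\mathcal B(t)}|\hat v_m-\hat v_M|\,dx+\sum_{d\in\mathcal D}2K\sqrt{tE(t)}. \tag{5}$$
*For $S$ sufficiently large, this implies*
$$\|\psi-\hat u\|_{L^1(I_t)}\le\int_{\mathcal B(t)}|\hat v_m-\hat v_M|\,dx+\sum_{d\in\mathcal D}\big[\Gamma_d(t)+2S\Upsilon_d(t)\big], \tag{6}$$
*where $\Gamma_d,\Upsilon_d$ are the estimators of [GK, §6.4].*

The radii (4) are computable without circularity. Evaluate $E$ with $\Delta_i=2X$ and $\lambda=\nu\Lambda$, form (4), and repeat with the new radii if desired.

### Relation to the statement in [GK]

The Main Theorem of [GK] asserts the existence of solutions satisfying (2) and of the two families of curves, the $L^2$ bound in (a), computable radii, and (6) for sufficiently large $S$. Its remaining assertion is the triangle inequality for $u-\psi$ and $\psi-\hat u$. Formula (4) takes the place of its three formulas for the radii; they are compared in Section 6.

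The hypothesis on $\hat e_i$ in (d) holds in [GK, §5.1], where those fronts move by exact front tracking. All other fronts may have arbitrary ODE errors.

We read the statement in [GK] with three conventions.

* As in its proof [GK, §§3.1, 7.1], $\eta''>0$, and the constants also depend on a bound for the numerical values.
* The indices in $\tilde J$ are aligned with the fact that $\hat v_j$ lies between fronts $j-1$ and $j$. The printed definition is shifted by one.
* The printed formulas for $\Gamma_d,\Upsilon_d$ contain squared residual integrals of shifted functions, which depend on unknown curves. Since the theorem requires computable quantities, we use $\mathcal R$ for these integrals, as [GK, §7.1] prescribes for the residual of $\psi$.

If $N=0$, only (a) has content, and its proof below applies with empty sums.

## 3. The $L^2$ estimate

Write
$$\begin{aligned}
\eta(w|v)&=\eta(w)-\eta(v)-\eta'(v)(w-v),\\
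q(w;v)&=q(w)-q(v)-\eta'(v)(A(w)-A(v)),
\end{aligned}$$
and define $A(w|v)$ like $\eta(w|v)$. For $v,w\in[-B,B]$,
$$\tfrac\mu2(w-v)^2\le\eta(w|v)\le\tfrac\nu2(w-v)^2,\qquad 0\le A(w|v)\le\tfrac a2(w-v)^2,\qquad |q(w;v)|\le s\,\eta(w|v). \tag{7}$$
The last inequality follows from $q(w;v)=\int_v^w(\eta'(z)-\eta'(v))A'(z)\,dz$.

Given two states $u_\pm$, put
$$c=\sigma(u_-,u_+),\qquad \Phi(w,v)=q(w;v)-c\,\eta(w|v),\qquad F(z)=A(z)-A(u_+)-c(z-u_+).$$
The convex function $F$ vanishes at $u_\pm$, is negative strictly between them, and is nonnegative elsewhere. Differentiation in $v$ gives
$$\Phi(u_\pm,v)=\int_{u_\pm}^v\eta''F\,dz. \tag{8}$$

**Lemma 2 (dissipation).** *Let $u_-\ge u_+$ and $v_->v_+$ lie in $[-B,B]$, and put $e=c-\sigma(v_-,v_+)$. Then*
$$\Phi(u_-,v_-)-\Phi(u_+,v_+)\ge\frac{\mu}{2a}(v_--v_+)e^2.$$

*Proof.* Continue $A$ by its tangent lines outside $[-B,B]$. Then $F$ is convex and $F'$ is $a$-Lipschitz on $\mathbb R$.

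Let $U=[u_+,u_-]$ and $W=[v_+,v_-]$. For every interval $W'$ we have $(\mathbf 1_{W'}-\mathbf 1_U)F\ge0$. Use this first for $W$ and then for a translate $W+\theta$. By (8), the left side of the lemma equals
$$\int(\mathbf 1_W-\mathbf 1_U)\eta''F\ \ge\ \mu\Big(\int_WF-\int_UF\Big)\ \ge\ \mu\int_W\big(F(z)-F(z+\theta)\big)\,dz.$$
The mean of $F'$ on $W$ is $-e$. By Taylor's inequality, the last expression is at least $\mu|W|(\theta e-a\theta^2/2)$. Take $\theta=e/a$. ∎

**Construction of $h$.** We follow the standard argument of [LV]. Let $\xi$ be any Lipschitz curve. Test the equation and the entropy inequality with $\theta(t)(1-n|x-\xi(t)|)^+$, where $\theta\ge0$, and let $n\to\infty$. Writing $[\cdot]$ for right trace minus left trace, we obtain
$$[A(u)]=\dot\xi\,[u],\qquad [q(u)]\le\dot\xi\,[\eta(u)]\qquad\text{a.e.}$$
Where $u_-\ne u_+$, this says $\dot\xi=c$ and $\Phi(u_+,u_-)\le0$. By (8), $\Phi(u_+,u_-)>0$ if $u_-<u_+$. Hence $u_-\ge u_+$ a.e. along every Lipschitz curve.

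Now solve
$$\dot\xi_n=n\int_0^{1/n}A'\big(u(\xi_n+y,t)\big)\,dy,\qquad \xi_n(0)=x_i.$$
The right side is measurable in time, Lipschitz in position and bounded by $s$. Along a subsequence, $\xi_n\to\xi$ uniformly and $\dot\xi_n\to\dot\xi$ weak-$*$.

At a.e. time when the two traces along $\xi$ agree, $\dot\xi_n\to A'(u_\pm)$. So $\dot\xi=\sigma(u_-,u_+)$ a.e. on that set of times. On its complement, this equality was just proved. Thus a generalized characteristic starts from each $x_i$.

Let $h_1$ be one starting from $x_1$. Inductively, let $h_i$ follow one from $x_i$ until it meets $h_{i-1}$, and follow $h_{i-1}$ afterwards. This is the required front family.

**Proof of (a).** For $v=\hat v_j$ we have $\eta(v)_t+q(v)_x=\eta'(v)R_j$. Since $\eta'(v)$ is Lipschitz, the weak equation for $u-v$ gives
$$\partial_t\big[\eta'(v)(u-v)\big]+\partial_x\big[\eta'(v)(A(u)-A(v))\big]=-\eta'(v)R_j-G_j,$$
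where
$$G_j=-\big(\partial_x\eta'(v)\big)A(u|v)-\eta''(v)R_j(u-v).$$
Subtracting both identities from the entropy inequality yields
$$\partial_t\eta(u|\hat v_j)+\partial_xq(u;\hat v_j)\le G_j, \tag{9}$$
including the initial term.

For this proof, put $h_0=-S+st$ and $h_{N+1}=S-st$. In the region $h_{j-1}<x<h_j$ we have $\psi=\hat v_j$ and $j\in\tilde J$. There, (7) gives
$$G_j\le\tfrac12(a\lambda+\nu)(u-\psi)^2+\tfrac12\nu\rho^2. \tag{10}$$

Test (9) with a nonnegative function of time multiplied by
$$\chi_n=\min\{1,\ n(x-h_{j-1})^+,\ n(h_j-x)^+\}.$$
The derivatives of $\chi_n$ are uniformly bounded in $L^1(dx)$, and $\chi_n$ vanishes when the region is empty. Strong traces and dominated convergence therefore allow $n\to\infty$. Sum over $j$.

The sides of the cone contribute nonpositively, by (7). A cluster $\{l,\dots,r\}$ separates the regions numbered $l$ and $r+1$. By Lemma 2, it contributes
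$$\Phi(u_+,\hat v_{r+1})-\Phi(u_-,\hat v_l)\le-\frac\mu{2a}\sum_{i=l}^rg_i(h_i)e_i^2.$$
Let $Y(t)$ be the left side of (a). Using (7), (10) and $\psi(\cdot,0)=\hat u(\cdot,0)$, we find for a.e. $t$ that
$$Y(t)\le\frac\nu\mu\Big(\|u^0-\hat u(\cdot,0)\|_{L^2(I_0)}^2+\mathcal R(t)\Big)+C\int_0^tY\,d\tau.$$
Gronwall's inequality gives $Y\le E$ a.e. Weak continuity of $u$ makes $Y$ lower semicontinuous, and $E$ is continuous. So the bound holds for every $t$. ∎

## 4. Comparing the two front families

**Proof of (b).** The function $z=\max_i|h_i-\hat h_i|$ is Lipschitz, and $z(0)=0$. Fix a time in $(0,T)$ at which $z$ and all the curves are differentiable, and let $i$ attain the maximum. Suppose $z=h_i-\hat h_i$; otherwise exchange the two families. Then $\dot z=\dot h_i-\dot{\hat h}_i$.

Let $\{l,\dots,r\}$ and $\{\hat l,\dots,\hat r\}$ be the clusters of $i$ in the two families. Since $h_l=h_i$ and $\hat h_l\le\hat h_i$, maximality forces $\hat h_l=\hat h_i$. Thus $\hat l\le l$. Since $\hat h_{\hat r}=\hat h_i$ and $h_{\hat r}\ge h_i$, maximality also forces $h_{\hat r}=h_i$. Thus $\hat r\le r$.

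The states decrease with their index, so
$$\sigma(\hat v_l,\hat v_{r+1})\le\sigma(\hat v_{\hat l},\hat v_{\hat r+1})\quad\text{at every }x. \tag{11}$$
Both sides are $a\Lambda$-Lipschitz in $x$. By (3),
$$\dot z\le a\Lambda z+\max_j|e_j|+\max_j|\hat e_j|.$$
By (a) and Cauchy–Schwarz, $\int_0^t\max_j|e_j|\le\sqrt{atE(t)/\gamma}$. Gronwall's inequality proves (b). ∎

For the $L^1$ estimates, introduce the signed areas
$$\alpha_i(t)=\int_{\hat h_i(t)}^{h_i(t)}g_i(x,t)\,dx,\qquad \alpha_i^\pm=\max\{\pm\alpha_i,0\}.$$

**Lemma 3.** *Let $P=\{p,\dots,p'\}$ satisfy*
$$h_{p-1}(t)<h_p(t),\qquad \hat h_{p'}(t)<\hat h_{p'+1}(t), \tag{12}$$
*where the first condition is omitted if $p=1$ and the second if $p'=N$. Then*
$$\sum_{i\in P}\alpha_i^+(t)\le K\sqrt{tE(t)}+V\int_0^t\max_{i\in P}|\hat e_i|\,d\tau.$$
*If (12) holds with $h$ and $\hat h$ exchanged, the same bound holds for $\sum_{i\in P}\alpha_i^-(t)$.*

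*Proof.* Fronts never separate, so (12) holds at all earlier times. Put $f_i=A(\hat v_i)-A(\hat v_{i+1})$. Since $\partial_tg_i+\partial_xf_i=R_i-R_{i+1}$, at a.e. time
$$\dot\alpha_i=(g_i\dot h_i-f_i)(h_i)-(g_i\dot{\hat h}_i-f_i)(\hat h_i)+\int_{\hat h_i}^{h_i}(R_i-R_{i+1})\,dx. \tag{13}$$
The derivative of $\sum_P\alpha_i^+$ is a.e. the sum of (13) over $Q=\{i\in P:h_i>\hat h_i\}$. We sum the three terms separately.

*First term.* Suppose $i\in Q$, and $j<i$ lies in the same $h$-cluster. Then $j\in P$ by (12), and $h_j=h_i>\hat h_i\ge\hat h_j$. So $j\in Q$. Thus, if $Q$ meets an $h$-cluster $\{l,\dots,r\}$, it does so in an initial segment $\{l,\dots,k\}$. At the position of that cluster,
$$\sum_{i=l}^k(g_i\dot h_i-f_i)=(\hat v_l-\hat v_{k+1})\big(\dot h_l-\sigma(\hat v_l,\hat v_{k+1})\big)\le\sum_{i=l}^kg_ie_i,$$
because $\hat v_{k+1}\ge\hat v_{r+1}$.

*Second term.* In the same way, $Q$ meets an $\hat h$-cluster $\{l,\dots,r\}$, if at all, in a final segment $\{k,\dots,r\}$. Since $\hat v_k\le\hat v_l$,
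$$\sum_{i=k}^r(g_i\dot{\hat h}_i-f_i)=(\hat v_k-\hat v_{r+1})\big(\dot{\hat h}_r-\sigma(\hat v_k,\hat v_{r+1})\big)\ge\sum_{i=k}^rg_i\hat e_i.$$

*Third term.* If $x$ lies strictly between $h_i$ and $\hat h_i$, then $i,i+1\in\tilde J$, by the ordering of the curves and the definition of radii. For fixed $x$, the indices $i\in P$ with $\hat h_i<x<h_i$ are consecutive. Their residual differences therefore telescope to a quantity at most $2\rho$.

Altogether,
$$\frac d{d\tau}\sum_P\alpha_i^+\le\sum_Pg_i(h_i)|e_i|+\sum_Pg_i(\hat h_i)|\hat e_i|+2\int_{-X}^X\rho\,dx. \tag{14}$$
The right side is symmetric in the two families. Under the exchanged hypothesis, it therefore bounds the derivative of $\sum_P\alpha_i^-$.

Finally,
$$\sum_{i=1}^Ng_i(h_i)=\hat v_1(h_1)-\hat v_{N+1}(h_N)+\sum_{i=2}^N\big(\hat v_i(h_i)-\hat v_i(h_{i-1})\big)\le V,$$
and likewise for $\hat h$. Integrate (14), using $\alpha_i(0)=0$. By Cauchy–Schwarz and (a), the first term contributes at most $\sqrt{aVtE(t)}$. The second contributes at most $V\int_0^t\max_P|\hat e_i|$. The third contributes at most $\sqrt{8Xt\mathcal R(t)}\le\sqrt{8XtE(t)}$. ∎

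**Proof of (c).** For a.e. $x$,
$$\psi-\hat u=\sum_ig_i\big(\mathbf 1_{\{\hat h_i<x<h_i\}}-\mathbf 1_{\{h_i<x<\hat h_i\}}\big). \tag{15}$$
Terms of opposite sign cannot occur at the same $x$: the inequalities $\hat h_i<x<\hat h_j$ and $h_j<x<h_i$ would give both $i<j$ and $j<i$. Hence $\|\psi-\hat u\|_{L^1}=\sum_i|\alpha_i|$. Apply both halves of Lemma 3 with $P=\{1,\dots,N\}$. ∎

## 5. The estimator in the form given in [GK]

**Proof of (5).** For $x\in\mathcal B(t)$, each index contributing to (15) satisfies $m\le i<M$. Thus $|\psi-\hat u|\le\hat v_m-\hat v_M$ there.

Suppose $x\notin\mathcal B(t)$ and $\hat h_i<x<h_i$. Then $i\notin\mathcal I$, so $k<i<k'$ for some piece $d=(x_k,x_{k'})\in\mathcal D$. We have $\hat h_k<x<\hat h_{k'}+\Delta_{k'}$. Since $x\notin\mathcal B(t)$, it follows that $\hat h_k+\Delta_k<x<\hat h_{k'}$. Hence $i$ belongs to
$$P_d=\{j:h_j>\hat h_k+\Delta_k,\ \ \hat h_j<\hat h_{k'}\}.$$
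The first condition selects a final segment of the indices and the second an initial segment. So $P_d$, if nonempty, is an interval satisfying (12). It lies strictly between $k$ and $k'$.

No $j\in P_d$ has $\hat h_j=\hat h_k$, since that would give $h_j\le\hat h_j+\Delta_j=\hat h_k+\Delta_k$. Thus $\hat h_k<\hat h_j<\hat h_{k'}$ at time $t$, and hence at all earlier times. By hypothesis, $\hat e_j=0$ on $[0,t]$.

By Lemma 3, the positive terms of (15) belonging to $d$ have integral at most $K\sqrt{tE(t)}$ outside $\mathcal B(t)$. The negative terms are treated in the same way, using the second half of the lemma and the set
$$\{j:\hat h_j>\hat h_k,\ \ h_j<\hat h_{k'}-\Delta_{k'}\}.$$
Summing over $d$ gives (5). ∎

**Proof of (6).** The quantities $\Gamma_d,\Upsilon_d$ are defined in [GK, §§6.4.1–6.4.2] by sums of nonnegative terms. Discarding terms and an exponential factor in those definitions gives $\Gamma_d\ge0$ and
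$$\Upsilon_d(t)\ge\hat M\sqrt{\frac tb}\,\Big(2\mu\delta b^2+H_0+\mathcal R(t)\Big)^{1/2},\qquad H_0=\int_{I_0}\eta\big(\tilde u^0\,\big|\,\hat u(\cdot,0)\big)\,dx.$$
Here $b$ is the initial height of any jump inside $d$, and $\hat M>0$ is the Lipschitz constant of the numerical extensions used in [GK]. That scheme represents the initial steps exactly, so $H_0$ appears there as a sum over the pieces outside $\mathcal D$.

For small $\delta$ we have $\epsilon\delta\le b\le2\Lambda_0\delta\le1$. Therefore
$$\Upsilon_d^2\ge\hat M^2t\,\big(2\mu\epsilon\delta^2+H_0+\mathcal R\big).$$
On the other hand, by (7),
$$\|u^0-\hat u(\cdot,0)\|_{L^2(I_0)}^2\le4X\Lambda_0^2\delta^2+4H_0/\mu.$$
Put $\bar C=\nu(1+a\Lambda)/\mu\ge C$. Comparing the two inequalities term by term gives
$$\sqrt{tE(t)}\le\frac\kappa{\hat M}\Upsilon_d(t),\qquad \kappa^2=\bar Ce^{\bar CT}\max\Big\{\frac{2X\Lambda_0^2}{\mu\epsilon},\frac4\mu,1\Big\}. \tag{16}$$
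Neither $K$ nor $\kappa$ depends on $S$. Thus (5) implies (6) as soon as $S\ge K\kappa/\hat M$. This threshold depends on the discretization only through $B,\Lambda,X$ and $\hat M$. Theorem 1 is proved. ∎

## 6. Comparison of the bounds

These remarks are not needed for the proof. Implied constants may depend on the data and on $B,\Lambda,X,\hat M$, but not otherwise on the discretization.

**The size of $S$.** The threshold $K\kappa/\hat M$ may exceed the one chosen in [GK, §7.1]. It serves only to match the constants in (6). Parts (a)–(c) and (5) hold for every $S>X+sT$.

For all such $S$, the first term in the definition of $\Gamma_d$ is at least a constant times $\sqrt{tE\,\operatorname{osc}_d\tilde u^0}$. Since $\operatorname{osc}_d\tilde u^0\ge\epsilon|d|/2$, each summand in (5) is $O(\Gamma_d)$ without enlarging $S$.

**The radii.** The formula for large shocks in [GK, §6.1] results from the computation in (b) for a fixed index, keeping the absolute difference of the two sides of (11). That difference is the collision term which [GK] must estimate. Choosing the maximal index removes it. For a cluster made of jumps of fixed size, (4) is $O(\sqrt{tE}+\omega)$, the order of the other two terms of that formula.

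For small shocks and boundary shocks, the worst-case radii of [GK, §§6.4.4, 6.5] are at least $\sqrt{\Gamma_d}$. The second term in the definition of $\Gamma_d$ is $2|d|\Upsilon_d^2/(\hat M\delta)$, so (16) gives $tE/\delta=O(\Gamma_d)$. Under the gap condition $\gamma\ge c_0\delta$ used for convergence in [GK, Theorem 2.3], it follows that
$$Z=O\big(\sqrt{\Gamma_d}+\omega\big).$$
Thus (4) loses no order of accuracy. Under the same condition, $Z\to0$ whenever $E/\delta\to0$ and $\omega\to0$.

**The total error.** Parts (a) and (c) give
$$\|u-\hat u\|_{L^1(I_t)}\le\big(\sqrt{2S}+2K\sqrt t\big)\sqrt{E(t)}+2V\omega(t).$$
The constants involve neither the number of shocks nor their minimal size.

For first order schemes with mesh width $\Delta x$ and rapidly decreasing data, [GK, §9.2] works with $E=O(\Delta x)$ and negligible ODE error. Its $L^1$ estimator then has order $\Delta x^{1/4}$. Under the same assumptions on the scheme, which we do not prove here, the bound above has order $\Delta x^{1/2}$.

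## References

[BBL] F. Bolley, Y. Brenier, G. Loeper, *Contractive metrics for scalar conservation laws*, J. Hyperbolic Differ. Equ. 2 (2005); arXiv:math/0504136.

[CFK] G. Chen, C. Faile, S. G. Krupa, *Solutions to conservation laws are Hölder-stable in $L^2$ in the weak-BV setting*, arXiv:2507.23645.

[CL] A. A. Contreras Hip, X. Lamy, *On the $L^2$ stability of shock waves for finite-entropy solutions of Burgers*, J. Differential Equations 301 (2021), 236–265; arXiv:2011.03710.

[Da] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979), 167–179.

[Di] R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979), 137–188.

[GK] J. Giesselmann, S. G. Krupa, *Theory of shifts, shocks, and the intimate connections to $L^2$-type a posteriori error analysis of numerical schemes for hyperbolic problems*, arXiv:2306.06538. Numbering refers to the arXiv version.

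[JR] B. Jourdain, J. Reygner, *A multitype sticky particle construction of Wasserstein stable semigroups solving one-dimensional diagonal hyperbolic systems with large monotonic data*, arXiv:1501.01498.

[KO] D. Kröner, M. Ohlberger, *A posteriori error estimates for upwind finite volume schemes for nonlinear conservation laws in multi dimensions*, Math. Comp. 69 (2000), 25–39.

[KV] S. G. Krupa, A. F. Vasseur, *On uniqueness of solutions to conservation laws verifying a single entropy condition*, J. Hyperbolic Differ. Equ. 16 (2019), 157–191.

[Le] N. Leger, *$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method*, Arch. Ration. Mech. Anal. 199 (2011); arXiv:0911.3940.

[LV] N. Leger, A. F. Vasseur, *Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations*, Arch. Ration. Mech. Anal. 201 (2011), 271–302.

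[Q] B. Keyfitz Quinn, *Solutions with shocks: an example of an $L_1$-contractive semigroup*, Comm. Pure Appl. Math. 24 (1971), 125–132.

[SV] D. Serre, A. F. Vasseur, *$L^2$-type contraction for systems of conservation laws*, J. Éc. polytech. Math. 1 (2014), 1–28.
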